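\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\hfill$\blacksquare$}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that two notions of angle agree\\ in Ricci limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondino attached an angle cone $\angle_{pxq}$ to any three points of a metric space. He proved that in a Ricci limit space, for fixed $p,q$ and almost every $x$, it reduces to Honda's angle between the geodesics from $x$ to $p$ and $q$. We give a short proof, which also establishes the almost everywhere existence of Honda's angle. Both angles are computed from one number, the derivative of the distance from $p$ along a geodesic through $x$ towards $q$. This derivative exists almost everywhere by Fubini's theorem and the differentiability of Lipschitz functions of one real variable. Curvature enters only through volume comparison and the splitting theorem. The argument also gives Alexandrov's two-parameter limit, and it applies to ${\rm RCD}(K,N)$ spaces.
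\end{abstract}

\tableofcontents

\section{Introduction}
A metric space offers two natural ways to measure the angle under which two points $p,q$ are seen from a third point $x$.
\begin{itemize}
\item \underline{By geodesics}: move a distance $t$ from $x$ towards $p$ and towards $q$, apply the law of cosines to the resulting triangle, and let $t\downarrow0$. If the limit exists, it gives an angle $\angle(p,x,q)$.
\item \underline{By distance functions}: differentiate at $\eps=0$ the slope of $\sfd(q,\cdot)+\eps\,\sfd(p,\cdot)$ at $x$. The two one-sided derivatives determine an interval of angles, the angle cone $\angle_{pxq}$.
\end{itemize}
The first construction goes back to Alexandrov. The second is due to Mondino \cite{Mon}, who built on Gigli's duality between differentials and gradients \cite{Gdiff}. The main theorem of \cite{Mon} states that, if $(X,\sfd,\mm)$ is a Ricci limit space and $p,q\in X$, then
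\begin{equation}\label{eq:intro}
\angle_{pxq}=\{\angle(p,x,q)\}\qquad\text{for $\mm$-a.e. }x\in X\setminus\{p,q\}.
\end{equation}
Our purpose is to give a simpler proof of this theorem.
\medskip

The main difficulty is that the angle between two geodesics may change from one scale to another. Colding and Naber \cite{CN} showed that this can happen even at a point where all tangent cones are Euclidean. We know of two earlier ways to overcome it.

Honda \cite{Hangle} proved that $\angle(p,x,q)$ exists whenever $x$ is outside the cut loci of $p$ and $q$, and he expressed its cosine as a limit of averages of a scalar product of differentials. He used estimates from the proof of the splitting theorem \cite{CC96}, together with his theory of convergence of differentials \cite{Hlip}. Mondino deduced \eqref{eq:intro} from these results, the cotangent bundle of Cheeger and Cheeger--Colding \cite{Ch,CC3}, and Lebesgue differentiation in doubling spaces.

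Later, Han and Mondino \cite{HM} gave an independent proof, valid in ${\rm RCD}^*(K,N)$ spaces. It relies on the almost everywhere Euclidean structure of tangent cones, on harmonic approximations of distance functions, and on the convergence of Sobolev functions over varying spaces. In a related direction, Honda and Zhang \cite{HZ} recently used Hessian estimates to obtain H\"older continuity of angles when the injectivity radius is positive.
\medskip

Our proof passes through a third description of the angle, familiar from the smooth case.

\begin{example}[The first variation formula]
Let $M$ be a complete Riemannian manifold and let $x\ne p,q$ lie outside the cut loci of $p$ and $q$. The unit speed geodesic $\eta$ from $x=\eta(0)$ to $q$ remains minimizing when extended slightly backwards, and the angle $\theta$ between $p$ and $q$ at $x$ satisfies
\begin{equation}\label{eq:firstvar}
\cos\theta=-\frac{\rm d}{{\rm d}t}\Big|_{t=0}\sfd(p,\eta(t)).
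\end{equation}
The function being differentiated is a Lipschitz function of one real variable. It is therefore differentiable at almost every time, whether or not the ambient space is smooth. \fr
\end{example}

In Section \ref{sec:metric}, where no measure appears, we show that the derivative in \eqref{eq:firstvar} determines both angles, provided the geodesics extend past $x$ and lines split in the tangent cones at $x$ (Proposition \ref{prop:angles}). In Section \ref{sec:measure} we show that the extensions and the derivative exist for $\mm$-a.e.\ $x$ (Lemma \ref{lem:fubini}). Together these give \eqref{eq:intro}, which is Theorem \ref{thm:main}.

We quote two facts about Ricci curvature: radial volume comparison (with its standard consequence, Gromov's precompactness theorem), and the statement of the splitting theorem. Both also underlie the earlier proofs, and neither compares angles at different scales. That comparison is made here by the one-variable derivative in \eqref{eq:firstvar}. We need no cotangent bundle, no regularity or uniqueness of tangent cones, no harmonic approximation or Sobolev convergence, and no result of \cite{Mon}, \cite{Hangle} or \cite{HM}. Honda's existence theorem at \emph{every} point outside the cut loci, which goes beyond \eqref{eq:intro}, is neither used nor reproved.

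Several ideas are borrowed. Blowing up at an interior point of a geodesic and splitting off the resulting line is standard; see \cite{Hangle,GMR}. Han and Mondino take the one-sided version of \eqref{eq:firstvar} as their definition of the angle between two geodesics. They derive its existence from that of the three-point angle \cite[Theorem 3.9]{HM}, whereas we argue in the opposite direction. For Ricci limit spaces, the conclusion of Lemma \ref{lem:fubini} is contained in Honda's theorem on radial derivatives \cite[Theorem 3.33 of the arXiv version]{Hlip}, which is formulated through the cotangent bundle. Our direct proof adds Fubini's theorem, as in the classical proof of Rademacher's theorem, to the usual contraction argument showing that cut loci are negligible (compare \cite{vR,Hcut}). The contribution of this note is the observation that these ingredients suffice.

\section{The two angles in metric spaces}\label{sec:metric}
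\subsection{Preliminaries and notation}
Throughout, $(X,\sfd)$ is a proper geodesic space. A \emph{geodesic} is an isometric embedding of an interval, and a \emph{line} is a geodesic defined on $\R$. We write $r_p:=\sfd(p,\cdot)$, and we denote the slope of a Lipschitz function $f$ by
\[
|Df|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)}.
\]

\begin{definition}[The two angles, \cite{Mon,Hangle}]\label{def:angles}
Let $p,q\in X$ and $x\in X\setminus\{p,q\}$. Set
\begin{equation}\label{eq:cpm}
c^\pm:=D^\pm r_p(\nabla r_q)(x):=\lim_{\eps\to0^\pm}\frac{|D(r_q+\eps r_p)|^2(x)-|Dr_q|^2(x)}{2\eps};
\end{equation}
these limits exist by convexity in $\eps$. The \emph{angle cone} is $\angle_{pxq}:=[\arccos c^+,\arccos c^-]$.

We say that \emph{Honda's angle} $\angle(p,x,q)\in[0,\pi]$ exists if the limit
\begin{equation}\label{eq:honda}
\cos\angle(p,x,q):=\lim_{t\downarrow0}\frac{2t^2-\sfd^2(\gamma(t),\eta(t))}{2t^2}
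\end{equation}
exists and has the same value for all geodesics $\gamma$ from $x=\gamma(0)$ to $p$ and $\eta$ from $x=\eta(0)$ to $q$.
\end{definition}

For $x\neq p$, a \emph{geodesic through $x$ towards $p$} is a geodesic $\gamma:[-\delta,r_p(x)]\to X$ with $\delta>0$, $\gamma(0)=x$ and $\gamma(r_p(x))=p$. One exists exactly when $x$ is outside the cut locus of $p$ in the sense of \cite{Hangle,Mon}. In that case \emph{every} geodesic from $x$ to $p$ extends to one. Indeed, preceding it by $\gamma|_{[-\delta,0]}$ gives a curve from $\gamma(-\delta)$ to $p$ of length $\delta+r_p(x)=\sfd(\gamma(-\delta),p)$.

For the rest of this section the vertex $x$ is fixed, and we write
\[
|y|:=\sfd(x,y),\qquad u_p(y):=r_p(x)-r_p(y).
\]
The function $u_p$ is $1$-Lipschitz and vanishes at $x$. It satisfies $u_p(\gamma(s))=s$ along every geodesic $\gamma$ through $x$ towards $p$.

\begin{definition}\label{def:split}
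We say that \emph{lines split} in a metric space $Y$ if, for each line $\ell$ in $Y$, there are a metric space $(Z,\sfd_Z)$, a point $z_0\in Z$ and an isometry of $Y$ onto $\R\times Z$ sending $\ell(t)$ to $(t,z_0)$ for all $t$. The product carries the distance $\big((a-a')^2+\sfd_Z^2(z,z')\big)^{1/2}$.

We call $x$ a \emph{splitting point} if every sequence of positive numbers $\lambda_j\to0$ has a subsequence along which $(X,\sfd/\lambda_j,x)$ converges, in the pointed Gromov--Hausdorff sense, to a proper space in which lines split.
\end{definition}

\subsection{The law of cosines and the computation of the angles}
The first lemma says that, near $x$, the function $u_p$ acts as the orthogonal projection onto a geodesic towards $p$.

\begin{lemma}[Infinitesimal law of cosines]\label{lem:cos}
Let $x\ne p$ be a splitting point and let $\gamma$ be a geodesic through $x$ towards $p$. Then, as $(y,s)\to(x,0)$ in $X\times\R$,
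\begin{equation}\label{eq:cos}
\sfd^2(y,\gamma(s))=|y|^2+s^2-2s\,u_p(y)+o(|y|^2+s^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $(y_j,s_j)\to(x,0)$ with $\lambda_j:=(|y_j|^2+s_j^2)^{1/2}>0$. It suffices to verify \eqref{eq:cos} along a subsequence. We may thus assume that $(X,\sfd/\lambda_j,x)$ converges to a space $Y$ as in Definition \ref{def:split}. The domains of the rescaled geodesics $t\mapsto\gamma(\lambda_jt)$ exhaust $\R$, so by Arzel\`a--Ascoli we may assume that they converge locally uniformly to a line. Write $Y=\R\times Z$ so that this line is $t\mapsto(t,z_0)$. Passing to a further subsequence,
\[
y_j\to(a,z)\in Y,\qquad s_j/\lambda_j\to\bar s,\qquad u_p(y_j)/\lambda_j\to b.
\]
Put $h:=\sfd_Z(z,z_0)$. Since $u_p$ is $1$-Lipschitz, $|\lambda_jt-u_p(y_j)|\le\sfd(\gamma(\lambda_jt),y_j)$. In the limit,
\[
(t-b)^2\le(t-a)^2+h^2\qquad\text{for all }t\in\R.
\]
Letting $t\to\pm\infty$ gives $a=b$. Hence the remainder in \eqref{eq:cos}, divided by $\lambda_j^2$, tends to
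\[
(\bar s-a)^2+h^2-(a^2+h^2)-\bar s^2+2\bar sa=0.\qedhere
\]
\end{proof}

\begin{proposition}[One derivative determines both angles]\label{prop:angles}
Let $x\ne p,q$ be a splitting point. Suppose that there is a geodesic through $x$ towards $p$, and a geodesic $\eta_0$ through $x$ towards $q$ for which $c:=-(r_p\circ\eta_0)'(0)$ exists. Then Honda's angle exists, and
\[
\angle(p,x,q)=\arccos c,\qquad\angle_{pxq}=\{\arccos c\}.
\]
\end{proposition}

\begin{proof}
By assumption,
\begin{equation}\label{eq:der}
u_p(\eta_0(t))=ct+o(|t|)\qquad\text{as }t\to0.
\end{equation}

\underline{Honda's angle}. Let $\gamma,\eta$ be any geodesics from $x$ to $p,q$. Both extend through $x$. Apply Lemma \ref{lem:cos} to $\gamma$ with $(y,s)=(\eta(t),t)$, and to $\eta$ with $(y,s)=(\gamma(t),t)$. As $t\downarrow0$ we get
\begin{equation}\label{eq:sym}
\frac{u_p(\eta(t))}{t}+o(1)=\frac{2t^2-\sfd^2(\gamma(t),\eta(t))}{2t^2}=\frac{u_q(\gamma(t))}{t}+o(1).
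\end{equation}
Taking $\eta=\eta_0$ shows that $u_q(\gamma(t))/t\to c$. This quotient does not involve $\eta$, so all three members of \eqref{eq:sym} tend to $c$ for every $\gamma$ and $\eta$.

\underline{The angle cone}. For $y$ near $x$ let $h(y):=\sfd\big(y,\eta_0(u_q(y))\big)$, and recall that $|u_q(y)|\le|y|$. As $y\to x$,
\[
u_q(y)^2+h(y)^2=|y|^2+o(|y|^2),\qquad |u_p(y)-c\,u_q(y)|\le h(y)+o(|y|).
\]
The first relation is Lemma \ref{lem:cos} for $\eta_0$ with $s=u_q(y)$. The second follows from \eqref{eq:der} with $t=u_q(y)$, because $u_p$ is $1$-Lipschitz. For fixed $\eps\in\R$, the Cauchy--Schwarz inequality now gives
\[
\frac{|u_q(y)+\eps u_p(y)|}{|y|}\le\frac{|1+\eps c|\,|u_q(y)|+|\eps|\,h(y)}{|y|}+o(1)\le\sqrt{(1+\eps c)^2+\eps^2}+o(1).
\]
Along $y=\eta_0(t)$ the left-hand side tends to $|1+\eps c|$. Therefore
\[
(1+\eps c)^2\le|D(r_q+\eps r_p)|^2(x)\le(1+\eps c)^2+\eps^2\qquad\text{for every }\eps\in\R,
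\]
and \eqref{eq:cpm} yields $c^+=c^-=c$.
\end{proof}

\section{The two angles in metric measure spaces}\label{sec:measure}
It remains to see that the hypotheses of Proposition \ref{prop:angles} hold almost everywhere. From now on $X$ carries a Borel measure $\mm$ which is positive and finite on open balls.

\subsection{The case of spaces with measure contraction}
For $q\in X$ and $R>0$, let $\Gamma_{q,R}$ be the set of constant speed minimizing curves $\sigma:[0,1]\to X$ with $\sigma(0)=q$ and length at most $R$. It is compact for the uniform distance. We use the following weak form of the measure contraction property of \cite{Ohta}.

\begin{definition}\label{def:contr}
We say that $(X,\sfd,\mm)$ has the \emph{contraction property} if for all $q\in X$ and $R>0$ there are a Borel probability measure $\Pi$ on $\Gamma_{q,R}$ and a positive function $\kappa$ with $\lim_{t\uparrow1}\kappa(t)=1$ such that
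\begin{equation}\label{eq:contr}
\mm(A)\ge\kappa(t)\,\mm(B_R(q))\,\Pi(\{\sigma:\sigma(t)\in A\})
\end{equation}
for every Borel set $A\subset X$ and every $t\in(0,1)$.
\end{definition}

\begin{lemma}[Radial differentiability]\label{lem:fubini}
Assume the contraction property. Let $q\in X$ and let $f:X\to\R$ be Lipschitz. Then for $\mm$-a.e.\ $x\ne q$ there is a geodesic $\eta_0$ through $x$ towards $q$ such that $f\circ\eta_0$ is differentiable at $0$.
\end{lemma}

\begin{proof}
Fix $R>0$ and take $\Pi,\kappa$ as in Definition \ref{def:contr}. The set
\[
E:=\{(\sigma,t)\in\Gamma_{q,R}\times(0,1):\ f\circ\sigma\text{ is differentiable at }t\}
\]
is Borel, since it is described by the Cauchy criterion for difference quotients with rational increments. Each $f\circ\sigma$ is Lipschitz, hence differentiable at a.e.\ $t$. By Fubini's theorem, for a.e.\ $t$ the section $E_t:=\{\sigma:(\sigma,t)\in E\}$ satisfies $\Pi(E_t)=1$.

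For such a $t$, choose a compact set $K_t\subset E_t$ with $\Pi(K_t)\ge t$. Then $A_t:=\{\sigma(t):\sigma\in K_t\}$ is a compact subset of $B_R(q)$. Every $x=\sigma(t)\ne q$ with $\sigma\in K_t$ has the required property: take $\eta_0(s):=\sigma(t-s/L)$, where $L$ is the length of $\sigma$. By \eqref{eq:contr},
\[
\mm(A_t)\ge t\,\kappa(t)\,\mm(B_R(q)).
\]
Along a sequence of such times $t\uparrow1$, the sets $A_t$ therefore cover almost all of $B_R(q)$. Finally let $R\to\infty$ through the integers.
\end{proof}

\subsection{The case of Ricci limit spaces}
A \emph{Ricci limit space} $(X,\sfd,\mm)$ is a pointed measured Gromov--Hausdorff limit of complete $n$-dimensional Riemannian manifolds $(M_i,g_i)$ with $\Ric\ge-(n-1)$, carrying their normalized volume measures. Collapsing is allowed. Such a space is proper and geodesic, and $\mm$ is positive and finite on open balls. These are the two results we quote.

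\begin{theorem}[Radial volume comparison, see \cite{Ohta}]\label{thm:mcp}
A Ricci limit space has the contraction property, with $\kappa(t)=t\,\big(\sinh(tR)/\sinh R\big)^{n-1}$.
\end{theorem}

This is a special case of the condition ${\rm MCP}(-(n-1),n)$. On a manifold, $\Pi$ is the law of the minimizing curve from $q$ to a uniformly distributed point of $B_R(q)$, and \eqref{eq:contr} is Bishop's bound on the Jacobian of the radial contraction. The inequality passes to weak limits of these measures.

\begin{theorem}[Splitting theorem, {\cite[Theorem 6.64]{CC96}}]\label{thm:split}
Lines split in every pointed Gromov--Hausdorff limit of complete $n$-dimensional Riemannian manifolds with $\Ric\ge-\delta_j$, where $\delta_j\to0$.
\end{theorem}

We can now prove Mondino's theorem.

\begin{theorem}[The two angles agree $\mm$-a.e.]\label{thm:main}
Let $(X,\sfd,\mm)$ be a Ricci limit space and let $p,q\in X$. Then $\mm$-a.e.\ $x\in X\setminus\{p,q\}$ lies outside the cut loci of $p$ and $q$, Honda's angle exists at $x$, and
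\[
\angle_{pxq}=\{\angle(p,x,q)\}.
\]
\end{theorem}

\begin{proof}
Every $x\in X$ is a splitting point. Indeed, given $\lambda_j\to0$, choose indices $i_j$ and points $x_j\in M_{i_j}$ such that the balls of radius $j$ in $(M_{i_j},\lambda_j^{-2}g_{i_j},x_j)$ and in $(X,\sfd/\lambda_j,x)$ are $1/j$-close in the pointed Gromov--Hausdorff sense. These manifolds have $\Ric\ge-(n-1)\lambda_j^2$. By Gromov's precompactness theorem a subsequence converges, the rescalings of $X$ have the same limit, and Theorem \ref{thm:split} applies to it.

By Theorem \ref{thm:mcp} we may use Lemma \ref{lem:fubini}, once with centre $p$ and $f=0$, and once with centre $q$ and $f=r_p$. Thus $\mm$-a.e.\ $x\ne p,q$ satisfies the hypotheses of Proposition \ref{prop:angles}, which gives the conclusion.
\end{proof}

We close with two extensions that are not needed for the theorem.

\begin{remark}[Alexandrov's two-parameter limit]\label{rem:alex}
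As noted in \cite{Mon}, \eqref{eq:honda} asks for less than Alexandrov's definition, in which the two geodesics have independent parameters. Under the hypotheses of Proposition \ref{prop:angles}, and hence $\mm$-a.e.\ in Theorem \ref{thm:main}, the stronger limit exists too. For all geodesics $\gamma,\eta$ from $x$ to $p,q$,
\[
Q(s,t):=\frac{s^2+t^2-\sfd^2(\gamma(s),\eta(t))}{2st}\longrightarrow c\qquad\text{as }s,t\downarrow0.
\]
We showed that both $u_p(\eta(t))/t$ and $u_q(\gamma(t))/t$ tend to $c$, so by symmetry we may assume $t\le s$. Fix $k\ge1$. In the range $t\le s\le kt$, Lemma \ref{lem:cos} gives $Q(s,t)\to c$. For the remaining range put $w_t(s):=s-\sfd(\gamma(s),\eta(t))$. By the triangle inequality $w_t$ is nondecreasing and $|w_t|\le t$. Moreover
\[
w_t(r_p(x))=u_p(\eta(t)),\qquad Q(s,t)=\frac{w_t(s)}t+\frac{t^2-w_t(s)^2}{2st}.
\]
Hence, for $s\ge kt$,
\[
Q(kt,t)-\frac1{2k}\le Q(s,t)\le\frac{u_p(\eta(t))}t+\frac1{2k}.
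\]
Let $s,t\downarrow0$ and then $k\to\infty$. \fr
\end{remark}

\begin{remark}[Synthetic Ricci bounds]
Let $(X,\sfd,\mm)$ be an ${\rm RCD}(K,N)$ space with full support and $1<N<\infty$. It satisfies ${\rm MCP}(K,N)$ by \cite{Raj}, so it has the contraction property. Its rescalings at any point subconverge to ${\rm RCD}(0,N)$ spaces, in which lines split by \cite{Gsplit}. Theorem \ref{thm:main} and Remark \ref{rem:alex} therefore hold in $X$ as well. This recovers the cosine formula of \cite[Theorem 1.1]{HM} for these spaces, now with two independent parameters. \fr
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CC96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

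\bibitem{CC3} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000), 37--74.

\bibitem{CN} T. H. Colding and A. Naber, \emph{Lower Ricci curvature, branching and the bilipschitz structure of uniform Reifenberg spaces}, Adv. Math. 249 (2013), 348--358.

\bibitem{Gdiff} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{Gsplit} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{GMR} N. Gigli, A. Mondino and T. Rajala, \emph{Euclidean spaces as weak tangents of infinitesimally Hilbertian metric measure spaces with Ricci curvature bounded below}, J. Reine Angew. Math. 705 (2015), 233--244.

\bibitem{HM} B.-X. Han and A. Mondino, \emph{Angles between curves in metric measure spaces}, Anal. Geom. Metr. Spaces 5 (2017), 47--68; arXiv:1701.05000.

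\bibitem{Hcut} S. Honda, \emph{Bishop--Gromov type inequality on Ricci limit spaces}, J. Math. Soc. Japan 63 (2011), 419--442.

\bibitem{Hlip} S. Honda, \emph{Ricci curvature and convergence of Lipschitz functions}, Comm. Anal. Geom. 19 (2011), 79--158; arXiv:1005.1040.

\bibitem{Hangle} S. Honda, \emph{A weakly second-order differential structure on rectifiable metric measure spaces}, Geom. Topol. 18 (2014), 633--668; arXiv:1112.0099.

\bibitem{HZ} S. Honda and R. Zhang, \emph{Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.

\bibitem{Mon} A. Mondino, \emph{A new notion of angle between three points in a metric space}, J. Reine Angew. Math. 706 (2015), 103--121; arXiv:1302.0520.

\bibitem{Ohta} S. Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. 82 (2007), 805--828.

\bibitem{Raj} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012), 896--924.

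\bibitem{vR} M.-K. von Renesse, \emph{On local Poincar\'e via transportation}, Math. Z. 259 (2008), 21--31.

\end{thebibliography}
\end{document}
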